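# Sharp limits on quantum cut selection in Benders decomposition: the vehicle routing case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid quantum-classical Benders pipelines write the choice of cuts as a minimum set cover problem and pass it to a quantum optimiser. De Valk et al. found no benefit from this on small Vehicle Routing Problem (VRP) instances and left open what happens at scale. For their formulation, we prove bounds that hold for every selection method, quantum or classical. On every instance with $n$ customers, a simple classical rule matches the lower bound given by any $S$ extreme cuts within $nS$ iterations. For random planar instances with unit demands and capacity $1\ll q\ll\sqrt n$, we find a sharp threshold at $N=(n/q^2)^q$ cuts. Any $N^{1-\varepsilon}$ Benders cuts leave an optimality gap tending to 100%, while the classical rule brings the lower bound to $1-o(1)$ times the optimum with $N^{1+\varepsilon}$ cuts. The pipeline therefore needs superpolynomial time for an accuracy that a classical polynomial-time method certifies. Finally, exact minimum set cover can need factorially many iterations on instances where keeping all cuts needs a bounded number.

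## I. Introduction

Quantum optimisers such as the Quantum Approximate Optimization Algorithm (QAOA) [1] are often used as one step inside a larger classical algorithm. The value of such a hybrid depends on the quantum routine, and also on how much that step can contribute at all. A recent survey finds no transferable end-to-end superiority over strong classical methods in the studies it analyses [2].

Mixed-integer linear programs (MILPs) are a common target, because Benders decomposition (BD) [3] splits them into smaller tasks. Its Multiple Cuts via Multiple Solutions (MCMS) variant generates several cuts per iteration and keeps a subset [4]. Paterakis assigned this selection to a quantum annealer [5]. De Valk, Reerink, Sebus and de Bone used QAOA instead and tested the pipeline on the VRP [6].

In their 20-customer benchmark, classical selection took little of the runtime and the optimality gaps stayed large. On five-customer instances, emulated QAOA took almost all of the runtime. They judged a quantum advantage unlikely at these sizes and asked whether cut selection becomes significant at scale. The question is not idle, since filtering cuts gives substantial savings on other problem classes [7].

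In this paper, we answer it for the Miller-Tucker-Zemlin (MTZ) formulation [8] used in [6]. We allow a competitor to choose its cuts with unlimited computing power, and prove three results.

1. On every instance, such a competitor saves at most a polynomial factor in iterations and cuts over a classical rule that solves no set cover (Theorem 1).
2. On random planar instances, we determine the number of cuts needed to reach any fixed gap, including the leading constant in the exponent. It is superpolynomial, and the classical rule attains it (Theorem 2). This is our main result.
3. The set cover objective can itself cause a factorial slowdown (Theorem 3).

Several ingredients are known. The projection of MTZ constraints onto cycle inequalities is classical [9], [10]. Our rule is the familiar practice of adding all subtours of an integer solution [11], together with infeasible paths [12]. Its analysis in Lemma 3 is the frequency argument for set cover [13]. Our estimates of the optimum are due to Haimovich and Rinnooy Kan [14].

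The closest work on counting cuts is by Vercesi and Buchanan [15], who study the fewest subtour constraints that prove optimality for a travelling salesman instance. Kaibel and Weltge [16] prove exponential lower bounds for formulations that must be exact for all costs. Our lower bound concerns a specific family of cuts, but holds for one typical cost vector and any constant gap. Cheng and Basu [17] show that a natural local score for cuts can enlarge branch-and-cut trees exponentially, and Theorem 3 is an analogue for MCMS. To our knowledge, the three theorems are new. We report no experiments.

## II. Preliminaries

### A. Benders Decomposition

BD alternates between a master problem (MP) in the integer variables and a linear subproblem (SP), whose dual supplies cuts for the MP. The optimal MP value $LB$ is a lower bound on the optimum $\mathrm{OPT}$. If $UB$ is the cost of the best known feasible solution, the optimality gap satisfies

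$$\frac{UB-LB}{UB}\ \ge\ 1-\frac{LB}{\mathrm{OPT}}.$$

An MCMS iteration takes a pool of $M$ MP solutions and solves one SP for each. In [6], it then seeks the fewest resulting cuts that together exclude all infeasible members of the pool. A run of $T$ iterations generates at most $MT$ cuts, counting those it discards.

### B. Vehicle Routing Problems

There is a depot $0$, a set of customers $\{1,\dots,n\}$ with $n\ge2$, and a fleet of $k$ vehicles of capacity $Q$. Demands satisfy $0<d_i\le Q$, and arc $(i,j)$ costs $c_{ij}$. We consider feasible instances only.

Let $Y$ be the set of binary arc vectors $x$ with in-degree and out-degree $1$ at every customer and $k$ at the depot. Each $x\in Y$ consists of $k$ routes through the depot and possibly some *subtours*, which are directed cycles on customers only. The MP minimises $c(x)=\sum c_{ij}x_{ij}$ over the $x\in Y$ that satisfy the current cuts. The SP asks for loads $u$ with

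$$u_i-u_j+Qx_{ij}\le Q-d_j\quad(i\ne j),\qquad d_i\le u_i\le Q. \tag{1}$$

Set $u_0=0$. Then (1) reads $u_i-u_j\le w_{ij}(x)$ for all arcs, where, for customers $i$ and $j$,

$$w_{ij}(x)=Q(1-x_{ij})-d_j,\qquad w_{0j}=-d_j,\qquad w_{i0}=Q.$$

Nonnegative multipliers $\lambda$ eliminate $u$ exactly when they form a circulation. The *Benders cuts* are therefore the inequalities

$$W_\lambda(x):=\sum_{(i,j)}\lambda_{ij}w_{ij}(x)\ge0,\qquad \lambda\text{ a nonnegative circulation}. \tag{2}$$

The redundant bounds $u_i\ge0$ yield only weaker copies of these cuts. A cut is *extreme* if $\lambda$ is an extreme ray, that is, if it is supported on one simple directed cycle. The pipeline of [6] uses extreme rays. For a cycle $K$ on customers with total demand $d(K)$, the cut is

$$Q\cdot\bigl|\{a\in K:x_a=0\}\bigr|\ \ge\ d(K). \tag{3}$$

The loads carry no cost, so an optimality cut bounds the MP objective from below by $c(x)-W_\lambda(x)$. This is implied by (2) together with the objective $c(x)$, and we count it as the cut (2). This convention, like placing the degree constraints in the MP from the start, can only help a competitor.

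## III. Methodology

We first show that every Benders cut acts through a short list of forbidden patterns. This reduces the analysis of any selection method to counting these patterns.

### A. Cuts as Fragments

A *fragment* is either

- a directed cycle on customers with total demand at most $Q$, or
- a directed path on customers whose total demand exceeds $Q$, but no longer does when its last customer is removed.

A solution *contains* a fragment if it uses all of its arcs. The *cut of a fragment* is (3) for the cycle itself, or for the cycle obtained by joining the last customer of the path to the first.

**Lemma 1.** *An MP solution, or a directed cycle on customers, contains at most $n$ fragments, and these can be listed in $O(n^2)$ time. The cut of a fragment excludes every solution that contains it.*

*Proof.* From each customer, follow the successors until the accumulated demand exceeds $Q$, the walk closes, or it reaches the depot. Each walk gives at most one fragment, and every fragment arises in this way.

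If $x$ contains a cycle fragment, the left side of (3) is $0<d(K)$. If it contains a path fragment, the left side is at most $Q<d(K)$. ∎

**Lemma 2.** *For every extreme cut there is a family of at most $n$ fragments such that each $x\in Y$ excluded by the cut contains one of them. For an arbitrary Benders cut, $n^2(n+1)$ fragments suffice.*

*Proof.* Let $K$ be a cycle on customers, and take the fragments contained in $K$. There are at most $n$ by Lemma 1. Suppose that $x$ violates (3) and misses $t$ arcs of $K$, so that $tQ<d(K)$.

If $t=0$, then $x$ contains $K$, which is a fragment or contains a path fragment. If $t\ge1$, the arcs of $K$ used by $x$ split its customers into $t$ paths. One of these has demand above $Q$. Its shortest prefix with demand above $Q$ is a fragment contained in both $K$ and $x$.

A cycle $(0,v_1,\dots,v_s,0)$ gives the cut $Q(1+t')\ge\sum_i d_{v_i}$, where $t'$ counts the unused arcs of the path $(v_1,\dots,v_s)$. For $s=1$ this excludes nothing. For $s\ge2$ it is implied by (3) for the cycle $(v_1,\dots,v_s,v_1)$, so the first case applies.

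Finally, a nonnegative circulation is a nonnegative combination of at most $n(n+1)$ simple cycles, because subtracting a maximal multiple of a cycle removes an arc from the support. A solution that violates the combined cut violates the cut of one of these cycles. ∎

By Farkas' lemma and Lemmas 1 and 2, a solution $x\in Y$ is feasible if and only if it contains no fragment.

### B. Cut Selection without Set Cover

The *fragment rule* solves the MP and stops if the optimal solution contains no fragment. Otherwise it adds the cuts of all fragments of that solution and repeats.

Each iteration adds at most $n$ extreme cuts. Finding them takes $O(n^2)$ time, the same order as writing down (1), and needs neither an LP solver nor a set cover solver.

**Lemma 3.** *Let $z\le\mathrm{OPT}$. Suppose that every $x\in Y$ with $c(x)<z$ contains a member of a family $\mathcal F$ of fragments. Then the fragment rule reaches $LB\ge z$ within $|\mathcal F|$ iterations. This holds for any tie-breaking, and also if further Benders cuts are added.*

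*Proof.* While $LB<z$, the MP optimum contains some $F\in\mathcal F$. The cut of $F$ was not added earlier, since it would exclude this solution, and it is added now. This can happen at most $|\mathcal F|$ times. ∎

## IV. Case Studies

Besides arbitrary instances, we study two families.

### A. Random Planar Instances

The customers are independent and uniform in the unit square, and the depot is any fixed point of the square. Costs are Euclidean distances. Demands are $1$, the capacity is an integer $Q=q\le n$, and $k=\lceil n/q\rceil$. The fragments are then the cycles on at most $q$ customers and the paths on exactly $q+1$ customers. "With high probability" (whp) means with probability tending to $1$ as $n\to\infty$.

Let $r_i\le\sqrt2$ be the distance from customer $i$ to the depot, let $\bar r$ be the mean of these distances, and put $R=2n\bar r/q$.

**Lemma 4 (Haimovich and Rinnooy Kan [14]).** *If some tour through the customers has length $L$, then $R\le\mathrm{OPT}\le L+2k\bar r$.*

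*Proof.* A route with at most $q$ customers has length at least $2\max r_i\ge(2/q)\sum r_i$, taken over its customers. Summing over the routes gives the lower bound.

For the upper bound, start at a uniformly random customer and cut the tour into $k$ segments of $q$ customers, the last possibly shorter. Join both ends of each segment to the depot. Each end is a uniformly random customer, so the expected cost is at most $L+2k\bar r$. ∎

The next lemma uses the classical strip ordering of points. It shows that many different routes are short.

**Lemma 5.** *Let $1\le m\le\nu$ be integers. Any $\nu$ points of the unit square can be split into a sequence of blocks, each with at least $m$ and fewer than $2m$ points, with the following property. Every route from the depot that visits the blocks in sequence, in any order inside each block, has length at most $13\sqrt{\nu m}$.*

*Proof.* Divide the square into $h\times h$ cells, where $h=\lceil\sqrt{\nu/m}\,\rceil\le2\sqrt{\nu/m}$. Number the cells row by row in alternating directions, so that consecutive cells share a side. Points whose cell numbers differ by $s$ are at distance at most $(s+\sqrt2)/h$.

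Sort the points by cell number and cut the list into blocks $B_1,B_2,\dots$ of size $m$, with the last block absorbing the remainder. Let $s_j$ be the range of cell numbers in $B_j\cup B_{j+1}$, using only $B_j$ for the last block. Summing over odd and even $j$ separately gives $\sum_js_j\le2h^2$.

An arc between customers that starts in $B_j$ ends in $B_j\cup B_{j+1}$. Including the two depot arcs, the route has length at most

$$\sum_j|B_j|\frac{s_j+\sqrt2}{h}+2\sqrt2\ \le\ 4mh+\frac{\sqrt2\,\nu}{h}+2\sqrt2\ \le\ 13\sqrt{\nu m}.\qquad∎$$

### B. Two-Block Instances

Take $k=1$, unit demands and $Q=n$. The customers are a single customer $v$ and two blocks $A$ and $B$, of sizes $a\ge3$ and $b=n-a-1\ge2$. The costs are as follows.

- Inside $A$, the arcs of one directed Hamiltonian cycle $K_A$ cost $0$, and all others cost $1$.
- Inside $B$, the arcs of one directed Hamiltonian path cost $0$. The others cost $(a+1)2^j$, with distinct exponents $j=0,1,2,\dots$
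- The arcs $(0,v)$ and $(v,0)$, all arcs from $A$ to $B$, and all arcs from $B$ to the depot cost $0$.
- Every remaining arc costs $\Gamma$, which is one more than the sum of all the costs above.

These numbers have $O(n^2)$ bits.

## V. Results

### A. Cut Selection on Arbitrary Instances

**Theorem 1.** *Suppose that, on some instance, $S$ extreme cuts give $LB\ge z$. Then the fragment rule reaches $LB\ge z$ within $nS$ iterations, using at most $n^2S$ cuts. If the $S$ cuts are arbitrary Benders cuts, it needs at most $n^2(n+1)S$ iterations. For even $n\ge6$, the factor $n$ in the first iteration bound cannot be lowered below $n-1$.*

*Proof.* The $S$ cuts exclude every $x\in Y$ with $c(x)<z$. Take the union of their families from Lemma 2 and apply Lemma 3.

For the last claim, let $n=2q+2$, $Q=q\ge2$ and $k=3$, with unit demands. Place $2q+1$ customers on a directed ring whose arcs cost $0$. Arcs from the depot to the ring cost $1$, and arcs from the ring to the depot cost $0$. The remaining customer is joined to the depot at cost $0$ in both directions. All other arcs cost $3$.

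A solution of cost below $3$ serves the remaining customer alone, splits the ring into two paths, and costs $2$. It misses two ring arcs, and $2Q<2q+1$. The single cut (3) for the ring therefore gives $LB\ge3$.

There are $n-1$ such solutions whose paths have $q+1$ and $q$ customers. Each contains exactly one fragment, its longer path. The cut of this fragment excludes only solutions that miss at most one arc of the closed cycle. The closing arc costs $3$, so the cut excludes none of the other $n-2$ solutions. An MP solver may thus return all $n-1$ in turn. ∎

For $z=\mathrm{OPT}$, the next MP solution is feasible and optimal, provided that no infeasible solution costs exactly $\mathrm{OPT}$.

Theorem 1 applies to any MCMS run with $S=MT$, however its cuts were selected. The implementation in [6] extracts the pool members one after another. Measured in MP solutions computed, the fragment rule is thus within a factor $n$ of that pipeline, even if the pipeline has a perfect selector.

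### B. End-to-End Pipeline on Random Instances

**Theorem 2.** *Consider random planar instances with $q\to\infty$ and $q/\sqrt n\to0$, and put*

$$N=(n/q^2)^q.$$

*For every fixed $\varepsilon\in(0,1)$, the following hold whp.*

*(a) Every set of at most $N^{1-\varepsilon}$ Benders cuts leaves $LB=o(\mathrm{OPT})$, uniformly over such sets. This remains true if all subtours are forbidden in the MP from the start.*

*(b) The fragment rule reaches $LB=(1-o(1))\,\mathrm{OPT}$ within $N^{1+\varepsilon}$ iterations and $N^{1+\varepsilon}$ cuts.*

Part (a) rests on a bound that holds for every planar instance.

**Lemma 6.** *Let the depot and customers be any points of the unit square, with Euclidean costs. Suppose that $d_i\le Q/p$ for all $i$, where $p\ge1$ is an integer, and that $k-1$ customers lie within distance $\rho$ of the depot. Let $1\le m\le n-k+1$ be an integer. Then any set of fewer than $(m/e)^p/(11n^3)$ Benders cuts is satisfied by some $x\in Y$ that has no subtour and satisfies*

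$$c(x)\le2k\rho+13\sqrt{nm}.$$

*Proof.* Serve the $k-1$ nearby customers by one route each. Put all other customers on one long route that visits the blocks of Lemma 5 in sequence. Order each block uniformly at random, independently of the others. Every outcome $x$ lies in $Y$, has no subtour and meets the cost bound.

Fix a fragment $F$. It can occur in $x$ only if it is a path, and it then has at least $p+1$ customers. Its first customer has fewer than $2m$ possible positions on the long route. Each choice fixes the positions of the first $p+1$ customers of $F$.

In a block of size $s\ge m$, the probability that $t$ given customers take $t$ given positions is at most

$$\frac1{s(s-1)\cdots(s-t+1)}\le(s!)^{-t/s}\le(e/m)^t.$$

The first inequality holds because the $t$ largest factors of $s!$ have geometric mean at least $(s!)^{1/s}$. Multiplying over the blocks gives

$$\Pr[x\text{ contains }F]\le2m\,(e/m)^{p+1}=2e\,(e/m)^p.$$

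By Lemma 2, $S$ cuts can exclude $x$ only if it contains one of at most $2n^3S$ fixed fragments. This has probability at most $4e\,n^3S\,(e/m)^p<1$. Some outcome therefore satisfies all the cuts. ∎

Part (b) rests on the fact that only short fragments need to be forbidden.

**Lemma 7.** *In a random planar instance with $q\le\sqrt n$, let $\mathcal F$ be the family of fragments of length at most $6$.*

*(i) Every $x\in Y$ containing no member of $\mathcal F$ has $c(x)\ge R$.*

*(ii) Whp, $|\mathcal F|\le n^2(420\,n/q^2)^q$.*

*Proof.* (i) It suffices to show that each route or subtour of $x$ has length at least $(2/q)\sum r_i$, summed over its $s$ customers. This quantity is at most $3s/q$. There are three cases.

- A route with $s\le q$ is covered by the proof of Lemma 4.
- A subtour with $s\le q$ is a fragment, so its length exceeds $6>3s/q$.
- A route or subtour with $s>q$ contains $t=\lfloor(s-1)/q\rfloor\ge1$ arc-disjoint path fragments. Since $s\le(t+1)q\le2tq$, its length exceeds $6t\ge3s/q$.

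(ii) Fix $j+1$ distinct customers in a given order. Their $j$ successive displacement vectors have joint density at most $1$ on $\mathbb R^{2j}$. In polar coordinates, the probability that the path through them has length at most $6$ is therefore at most

$$\int_{\substack{t_1,\dots,t_j\ge0\\ t_1+\dots+t_j\le6}}\ \prod_{i=1}^j2\pi t_i\,dt_i=\frac{(72\pi)^j}{(2j)!}.$$

So the expected number of such paths with $j$ arcs is at most $n\alpha_j$, where $\alpha_j=(72\pi n)^j/(2j)!$.

For $j<q$ we have $\alpha_{j+1}/\alpha_j\ge72\pi n/(4q^2)>1$. Using $(2q)!\ge(2q/e)^{2q}$, we obtain for all $j\le q$

$$\alpha_j\le\alpha_q\le(18\pi e^2\,n/q^2)^q\le(420\,n/q^2)^q.$$

Deleting one arc from each cycle in $\mathcal F$ maps these cycles injectively to such paths with fewer than $q$ arcs. The path fragments have exactly $q$ arcs. Hence $\mathbb E|\mathcal F|\le qn(420\,n/q^2)^q$. By Markov's inequality, the claim fails with probability at most $q/n\to0$. ∎

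*Proof of Theorem 2.* Put $D=n/q^2$. Both $q$ and $D$ tend to infinity, and $\ln n=\ln D+2\ln q$. Therefore

$$q+\ln n=o(q\ln D)=o(\ln N). \tag{4}$$

Since $\Pr[r_i\le t]\le\pi t^2$, we have $\mathbb E r_i\ge2/(3\sqrt\pi)>0.37$. So whp $\bar r\ge1/3$ and $R\ge2n/(3q)$. Lemma 5 with $m=1$ gives a tour of length at most $13\sqrt n=o(n/q)$. Lemma 4 then yields, whp,

$$\frac{2n}{3q}\le R\le\mathrm{OPT}\le(1+o(1))R. \tag{5}$$

(a) Let $\rho=2/\sqrt q$. For large $n$, at least a quarter of the disc of radius $\rho$ around the depot lies in the square. The number of customers in the disc is thus binomial with mean at least $\pi n/q$. By Chebyshev's inequality, it is at least $k$ whp.

Apply Lemma 6 with $p=q$ and $m=\lceil D^{1-\varepsilon/2}\rceil=o(n)$. By (4), for large $n$,

$$\frac{(m/e)^q}{11n^3}\ge\frac{N^{1-\varepsilon/2}}{11n^3e^q}>N^{1-\varepsilon}.$$

Any $N^{1-\varepsilon}$ cuts are therefore satisfied by a solution without subtours whose cost is at most

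$$2k\rho+13\sqrt{nm}=O\!\left(\frac nq\left(q^{-1/2}+D^{-\varepsilon/4}\right)\right).$$

By (5), this is $o(\mathrm{OPT})$.

(b) By Lemmas 3 and 7, the fragment rule reaches $LB\ge R$ within $n^2\,420^qN$ iterations, using at most $n^3\,420^qN$ cuts. Both numbers are below $N^{1+\varepsilon}$ for large $n$ by (4). Finally, $R=(1-o(1))\,\mathrm{OPT}$ by (5). ∎

Theorem 2 gives an unconditional comparison of running times.

**Corollary 1.** *On the instances of Theorem 2, whp, any pipeline whose lower bound comes from an MP with Benders cuts (2) must generate $N^{1-o(1)}$ cuts to reach a fixed gap below 100%. This number is superpolynomial in $n$. A classical polynomial-time algorithm certifies a gap of $o(1)$.*

*Proof.* The first claim follows from Theorem 2(a) and (4). For the second, compute $R$ and the tour of Lemma 5 with $m=1$. Try all $n$ starting points in the proof of Lemma 4 and keep the best solution. As in (5), its cost is $(1+o(1))R$. ∎

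The corollary holds even if the MP, the SP and the selection are all solved at no cost. It therefore also covers hybrids that put the MP on a quantum computer. For $q=\lfloor n^{1/3}\rfloor$, the required number of cuts is $\exp\bigl((\tfrac13+o(1))\,n^{1/3}\ln n\bigr)$.

*Exact solution.* There are at most $2n^{q+1}$ fragments in total, so the fragment rule stops with an optimal solution after adding at most that many cuts. If $q\to\infty$ and $q=n^{o(1)}$, this number is $N^{1+o(1)}$. The threshold then also governs exact optimality.

*Unequal demands.* The lower bound extends to demands in $[1,7]$, the range used in [6]. Let $Q\to\infty$, $Q=o(\sqrt n)$ and $k=O(n/Q)$. A feasible route has at most $Q$ customers, so $\mathrm{OPT}\ge2n\bar r/Q$. Repeat the proof of (a) with $D=n/Q^2$, $p=\lfloor Q/7\rfloor$ and $\rho=O(Q^{-1/2})$. Whp, any $(n/Q^2)^{(1-\varepsilon)Q/7}$ cuts leave $LB=o(\mathrm{OPT})$.

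The restriction on $q$ in Theorem 2 is needed. For bounded $q$ there are only polynomially many fragments. For large $q$ we have the following.

**Proposition 1.** *For random planar instances with $q/\sqrt n\to\infty$ and any fixed $\gamma<1$, whp the fragment rule reaches $LB\ge\gamma\,\mathrm{OPT}$ in polynomially many iterations.*

*Proof.* Fix a constant $s$ and let $\mathcal F$ consist of the at most $n^s$ cycles on at most $s$ customers. A solution $x$ containing none of them has at most $n/s$ subtours. Choose one customer from each subtour. By Lemma 5, these customers lie on a route of length at most $13\sqrt{n/s}$.

Adding this route to $x$ gives a connected Eulerian graph, which can be shortcut to a tour. Lemma 4 gives

$$\mathrm{OPT}\le c(x)+13\sqrt{n/s}+3k,\qquad k=o(\sqrt n).$$

By [18], whp every tour through the customers has length at least $\beta\sqrt n$ for an absolute constant $\beta>0$. By shortcutting, the same bound holds for $\mathrm{OPT}$. For a large enough constant $s$, all such $x$ thus have $c(x)\ge\gamma\,\mathrm{OPT}$, and Lemma 3 applies. ∎

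### C. Minimum Set Cover as the Selection Objective

We now compare exact set cover with no selection at all. In both runs, the pool consists of the $M$ cheapest solutions of the current MP. The candidate cuts are those of all fragments in the pool.

**Theorem 3.** *Consider a two-block instance with $2\le M\le(a-1)!$. Keeping all candidates reaches $LB=\mathrm{OPT}$ within $2\cdot a!$ iterations, independently of $n$. Keeping a minimum set cover needs at least $(n-a-2)!$ iterations, however ties are broken.*

*Proof.* Call a solution *cheap* if it uses no arc of cost $\Gamma$, or equivalently if it costs less than $\Gamma$. In a cheap solution no arc enters $A$, so by the degree constraints no arc leaves $A$. Then no arc enters $B$ either.

The cheap solutions therefore consist of the route $(0,v,0)$ and an arbitrary pair $(\sigma,\tau)$ of cycle covers of $A$ and $B$. All of them are infeasible. The route that visits $v$, then $A$ along $K_A$, and then $B$ along its zero-cost path costs $\Gamma$. Hence $\mathrm{OPT}=\Gamma$.

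Since $Q=n$, the fragments are exactly the cycles on customers. By (3), the cut of a cycle excludes exactly the solutions that contain it.

Every cheap solution contains a cycle inside $A$. The number of these cycles is

$$\sum_{j=2}^a\frac{a!}{j\,(a-j)!}<2\cdot a!,$$

so Lemma 3 proves the first claim.

For the second claim, note that the cost of $\tau$ determines its arcs of positive cost. Every other customer of $B$ must leave along the zero-cost path, so the cost determines $\tau$. Distinct covers $\tau$ thus differ in cost by at least $a+1$, whereas $\sigma$ costs at most $a$. The cheap solutions are consequently ordered by $\tau$ first.

Suppose that only cuts inside $B$ have been added so far, and that some cheap solution survives. There are at least $(a-1)!\ge M$ choices of $\sigma$. The pool therefore consists of the cheapest surviving $\tau$, paired with $M$ cheapest choices of $\sigma$.

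Any cycle of $\tau$ covers the whole pool, so a minimum cover has one cut. No cycle inside $A$ covers the pool, because the pool contains $\sigma=K_A$ and another $\sigma$, and these share no cycle. By induction, every iteration adds exactly one cut, and it lies inside $B$.

Each of the $(b-1)!$ Hamiltonian cycles of $B$ is a choice of $\tau$ that only its own cut removes. So $LB<\mathrm{OPT}$ until at least $(b-1)!=(n-a-2)!$ iterations have passed. ∎

Taking $a=6$ covers all pool sizes used in [6], and $A$ then has 409 cycles. With $n=20$, keeping all candidates takes at most 409 iterations, while exact set cover takes at least $12!>4\cdot10^8$. The second bound also holds with one candidate per pool member, as in [6], provided that each iteration offers at least one cycle of $B$.

## VI. Discussion & Future Outlook

Table I collects the bounds for random planar instances. The fragment rule attains every entry.

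**Table I.** Number of Benders cuts needed, whp, to reach $LB\ge\gamma\,\mathrm{OPT}$ for fixed $\gamma\in(0,1)$.

| Capacity | Cuts under the best possible selection |
|---|---|
| $q$ bounded | polynomial in $n$ |
| $1\ll q\ll\sqrt n$ | $(n/q^2)^{(1+o(1))q}$ |
| $q\gg\sqrt n$ | polynomial in $n$ |

In the middle range, the obstacle is the family of cuts. To see this, let $U_t$ be the set of customers farther than $t$ from the depot. Every feasible solution satisfies the standard capacity inequality that at least $2|U_t|/q$ arcs cross the boundary of $U_t$. There are at most $n$ distinct nonempty sets $U_t$. Since $c_{ij}\ge|r_i-r_j|$, with $r_0=0$, these inequalities imply

$$c(x)\ge\frac2q\int_0^\infty|U_t|\,dt=R.$$

Thus $n$ capacity inequalities achieve what takes $N^{1-o(1)}$ Benders cuts of the MTZ formulation. A routing pipeline that is meant to scale in this range has to change its cuts or its formulation.

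Our results have limits. Theorem 1 counts iterations and cuts, and does not compare the time spent inside individual MP solves. It leaves room for polynomial savings, which may matter in practice. Theorem 2 is asymptotic and does not predict runtimes at $n=20$, although it agrees qualitatively with the large gaps reported in [6]. The instances of Theorem 3 are constructed and have asymmetric costs.

All proofs use the structure of (1), so they do not cover other MILPs such as the unit commitment problem of [5]. For random instances, the window $q=\Theta(\sqrt n)$ remains open, as does the number of cuts needed for exact optimality at larger capacities.

## VII. Conclusion

We extended the small-scale findings of [6] to bounds that hold at scale and for every method of cut selection. On any VRP instance in the MTZ formulation, a quadratic-time classical rule is within a polynomial factor of the best choice of cuts. On random planar instances with $1\ll q\ll\sqrt n$, the lower bound moves from $o(\mathrm{OPT})$ to $(1-o(1))\,\mathrm{OPT}$ at $(n/q^2)^{(1+o(1))q}$ cuts, and no selection reaches it sooner. On these instances, no improvement of the quantum set cover solver can give the pipeline an advantage over classical algorithms in certifying a fixed gap.
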